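\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Index-Preserving Lifts of Wild Brauer Classes over Function Fields of $p$-adic Curves}
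\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a $p$-adic field, and let $F_v$ be its completion at a component of the special fiber of a regular model. We prove that $\res:\Br(F)\to\Br(F_v)$ is split by an index-preserving homomorphism on the whole Brauer group if and only if $p$ is odd. Nothing is assumed about the reduction of the curve or about roots of unity, and finitely many components can be treated at once. For odd $p$, every division algebra over $F_v$ therefore descends to $F$, and $F$ has indecomposable division algebras of period $p^e$ and index $p^i$ whenever $1\le e\le i\le 2e-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $F$ be the function field of a smooth projective curve $X$ over $K$. Call a valuation of $F$ \emph{divisorial} if it is defined by a component of the special fiber of a regular model. Fix a finite nonempty set $S$ of divisorial valuations and put $\Br(F_S)=\bigoplus_{v\in S}\Br(F_v)$. The index of an element of $\Br(F_S)$ is the least common multiple of the indexes of its components. A \emph{splitting} of
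$$\res:\Br(F)\to\Br(F_S)$$
is a homomorphism $s$ with $\res\circ s=\mathrm{id}$. We decide when there is one that preserves the index.

\begin{theorem}\label{main}
\begin{enumerate}
\item If $p$ is odd, there is an index-preserving splitting $s:\Br(F_S)\to\Br(F)$.
\item If $p=2$, there is an index-preserving splitting on the subgroup of classes of odd order, but there is none on $\Br(F_S)[2]$.
\end{enumerate}
\end{theorem}

Brussel, McKinnie and Tengan \cite{BMT} constructed such a splitting on the prime-to-$p$ part, when $X$ has a smooth model and $S$ consists of its special fiber. They used it to bring indecomposable and noncrossed product division algebras from $F_v$ down to $F$. Chen \cite{Chen} obtained the prime-to-$p$ splitting by patching, for smooth curves over general complete discrete valuation rings. Brussel and Tengan \cite{BT} allowed bad reduction. Their map is defined on those prime-to-$p$ classes that are unramified, and glue, at the singular points of the special fiber. Theorem \ref{main} removes these conditions and, more substantially, settles the $p$-primary part, including the classes that no unramified extension splits.

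For $p$-primary algebras, Tengan \cite{Te} found indecomposable examples of period $p^2$ and index $p^3$, assuming good reduction and enough roots of unity. Corollary \ref{indec} gives the whole range of \cite{BMT} at the prime $p$, over every $F$, when $p$ is odd. We do not treat local fields of characteristic $p$. For $p=2$ we do not decide whether each individual algebra of even degree descends.

For odd $p$ the splitting is built one finite subgroup at a time. The index can exceed the period only at analogues of Saltman's hot points \cite{Sa07}, and these are controlled by the zeros of Kato's refined Swan conductor \cite{K89}. The behavior of that conductor under blowing up was studied in \cite{K89} and \cite{BN}; we derive what we need from reciprocity. The central step, Proposition \ref{transition}, changes one class along a thin annulus while all the zeros stay simple. A simple zero is harmless when $p$ is odd. When $p=2$ there is a true obstruction, which we detect with the invariant $f_3$ of Qu\'eguiner-Mathieu and Tignol \cite{QT}.

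\medskip
{\bf Notation.} We write $(\chi,b)$ for the cyclic class of a character $\chi$ and an element $b$, and $\mu(L)$ for the $p$-power roots of unity in a ring $L$. A character is \emph{constant} if it comes from a finite residue field. The sign $\equiv$ denotes congruence modulo $p$. We may assume $K$ is algebraically closed in $F$.

\section{Brauer classes on regular models}

\subsection{Flags, reciprocity and patching}
A \emph{model} is a regular projective model of $F$ over the integers of $K$ whose reduced special fiber has strict normal crossings. A closed point $P$ is a \emph{node} if it lies on two components of that fiber, and is \emph{free} otherwise. Let $A_P$ be the complete local ring, $F_P$ its fraction field and $k_P$ its residue field. The residue field of a divisorial valuation $w$ is a global field $\kappa_w$.

A \emph{flag} is a pair $\xi=(\mathfrak p,P)$ with $\mathfrak p$ a height one prime of $A_P$. We identify it with the rank two valuation $v_\xi$ that it defines, with value group $\Gamma_\xi$. The completion $E_\xi$ of $F_P$ at $\mathfrak p$ is a two-dimensional local field. A flag is either \emph{vertical}, $\xi=(w,P)$, in which case we say it is \emph{over} $w$, or \emph{horizontal}, in which case $E_\xi=F_y$ for a closed point $y\in X$. A flag or valuation is \emph{above} $P$ if its center is $P$. We use three known results.

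\smallskip
\emph{Reciprocity} \cite[\S1]{K86}. There are isomorphisms $\inv_\xi:\HH^3(E_\xi,\Q/\Z(2))\to\Q/\Z$, compatible with corestriction. The invariants of a class over $F_P$ at the flags $(\mathfrak p,P)$ have sum zero, and so do those of a class over $F_w$ at the flags over $w$. For a Brauer class $\alpha$ we put $\langle\alpha,f\rangle_\xi=\inv_\xi(\alpha\cup f)$.

\emph{Patching} \cite[Theorem 2.3 and \S3]{HHK}. Let $\mathcal P$ be a finite set of closed points that contains the nodes and meets every component. Let $U$ run over the components of the rest of the special fiber, and let $F_U$ be the fraction field of the ring of formal functions along $U$. Brauer classes over the fields $F_P$ and $F_U$ that agree at the vertical flags $(w,P)$, $P\in\mathcal P$, come from a class over $F$.

\emph{The local-global principle} \cite[\S3]{Me}, applied to generalized Severi--Brauer varieties. The index of $\alpha\in\Br(F)$ is the least common multiple of its indexes over the completions at the rank one valuations that extend the valuation of $K$ or are trivial on $K$. Each such completion contains some $F_P$ or equals some $F_w$, for the points and components of any given model.
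\smallskip

Let $\xi$ be a vertical flag. Repeatedly blowing up its center gives a sequence of nodes. A \emph{thin} node at $\xi$ is one sufficiently far along this sequence, and its other vertical flag is the \emph{opposite} flag. An element of $E_\xi^*$ that is algebraic over $F$ lies in $A_P[1/p]^*$ for thin $P$. A \emph{germ} at $\xi$ is an element of $\varinjlim\Br(A_P[1/p])$, the limit being over this sequence. A class in $\Br(F_w)$ is defined over the henselization. So it has a germ at each flag over $w$, and it extends to $F_U$, without horizontal ramification, for a small open subset $U$ of the component.

\emph{In the rest of this section and in the next, $p$ is odd and all Brauer classes are $p$-primary.}

\subsection{Conductors}
Let $w$ be divisorial, with uniformizer $t$. A class $\alpha\in\Br(F_w)$ is \emph{tame} if an unramified extension splits it, and \emph{wild} otherwise. A tame class is $h+(\chi,t)$ with $h\in\Br(\kappa_w)$ and $\chi\in\HH^1(\kappa_w,\Q/\Z)$. The tame classes form a divisible group, and by \cite[Theorem 5.15]{JW}
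\begin{equation}\label{witt}
\ind(h+(\chi,t))=|\chi|\cdot\ind(h_{\kappa_w(\chi)}).
\end{equation}
At $\xi=(w,P)$, up to sign, $\langle\alpha,t\rangle_\xi=\inv_Ph$, and on the units of $w$ the pairing is the character attached to $\chi_P$ by local class field theory. In this case we put $\sw_w\alpha=0$.

If $\alpha$ is wild, then by \cite[\S5 and Proposition 6.1]{K89} there are an integer $m=\sw_w\alpha\ge1$ and a nonzero \emph{leading form} $\omega\in\Omega^1_{\kappa_w}$ such that
\begin{equation}\label{rsw}
\langle\alpha,1+t^mg\rangle_\xi=\tfrac1p\Tr_{k_P/\mathbb F_p}\Res_P(\bar g\,\omega)
\end{equation}
for all $\xi=(w,P)$ and all $w$-integral $g\in E_\xi$. The pair $(m,\omega)$ determines $\alpha$ modulo classes of smaller Swan conductor. The same statements hold over $E_\xi$. In particular $\Br(F_w)$ is countable, and a class over $E_\xi$ is determined by its pairing.

For a vertical flag $\xi$, the \emph{conductor} $c_\xi(\alpha)\in\Gamma_\xi$ is the largest value $v_\xi(g)>0$ with $\langle\alpha,1+g\rangle_\xi\ne0$. The \emph{leading term} of $\alpha$ is the resulting character of $k_P$. If there is no such $g$, we put $c_\xi(\alpha)=0$ and call $\alpha$ \emph{basic} at $\xi$. A basic class is thus a character of $\Gamma_\xi$. The conductor of a sum is at most the larger of the two conductors, with equality if they differ. If $x,t$ are regular parameters at $P$ and $(i,j)$ denotes the value of $x^it^j$, then a wild class has conductor $(-1-\ord_P\omega,\ m)$.

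Put $\tau=\frac p{p-1}v_\xi(p)$. We recall the usual description of $E^*/E^{*p}$ for $E=E_\xi$. The unit $1+g$ is a $p$-th power if $v_\xi(g)>\tau$. Every nontrivial class has a \emph{reduced} representative of one of three kinds:
\begin{itemize}
\item an element whose value is not in $p\Gamma_\xi$;
\item a unit $1+g$ with $0<v_\xi(g)<\tau$ and $v_\xi(g)\notin p\Gamma_\xi$;
\item if $\mu_p\subset E$, a unit $1+g$ with $v_\xi(g)=\tau$ whose $p$-th root generates a constant extension.
\end{itemize}
Reduced elements are not $p$-th powers, and the same holds in a $p$-adic field. Likewise, a nonzero conductor of a class of order $p$ is either less than $\tau$ and not in $p\Gamma_\xi$, or equal to $\tau$, and then $\mu_p\subset E$.

Two definitions govern what follows. A flag $\xi$ over $w$ is \emph{hot} for $\alpha$ if $\alpha=h+(\chi,t)$ is tame at $w$, with $\chi\ne0$, and $\langle\alpha,-\rangle_\xi$ is nonzero but vanishes on the units of $w$. A finite group of classes is \emph{full} at a vertical flag $\xi$ if its basic elements have noncyclic image in $\Br(E_\xi)$.

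\subsection{Edges and discs}
Let $x,t$ be regular parameters of $A=A_P$ such that $t=0$ is vertical and the special fiber lies in $xt=0$. For $\nu=(i,j)$ put $\xx^\nu=x^it^j$. The divisorial monomial valuations $w_r$, where $r=w_r(x)/w_r(t)$, are the \emph{vertices} of the \emph{edge} of $P$. Those with $0<r<\infty$ are \emph{interior}. An interior vertex has residue field $k_P(z)$ for a monomial $z$. Its flags at $z=0,\infty$, together with the vertical flags at $P$, are the \emph{edge flags}; each of them identifies $\Gamma_\xi$ with $\Z^2$. Its other closed points are \emph{side points}. Every divisorial valuation above $P$ is a vertex or lies above a side point. Put
$$T_P=\{(\theta_1,x)+(\theta_2,t):\theta_1,\theta_2\text{ constant}\}.$$
This is a divisible group, and it maps isomorphically onto the basic classes at each edge flag.

\begin{lemma}\label{edge}
Let $\alpha\in\Br(A[1/xt])$.
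\begin{enumerate}
\item There is a set $\Sigma\subset\Z^2$ such that, at every edge flag $\xi$, the conductor is the largest element of $\Sigma\cup\{0\}$ in the order of $\xi$. If $x=0$ is horizontal, every $(i,j)\in\Sigma$ has $i\le0$, and $i<0$ if $\alpha$ is unramified along $x=0$.
\item Only finitely many conductors occur, and their first coordinates are nondecreasing in $r$.
\item If $\alpha$ is wild at an interior vertex, its leading form is regular at the side points. The number of its zeros there is the lattice length of the difference of the conductors at the two edge flags.
\item If all the conductors are $0$, then $\alpha\in T_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $f\in F_P^*$ has no horizontal zero or pole along some segment of the edge. At a side point of the segment $\langle\alpha,f\rangle=0$, by reciprocity at that point. Reciprocity at the nodes and on the vertices of a subdivision now shows that, up to sign, $\langle\alpha,f\rangle_\xi$ is constant along the segment. For $c\in A$ this applies to $f=1+c\xx^\nu$ on the segment where $\nu>0$. Let $\Sigma$ be the set of $\nu$ for which this constant is nonzero for some $c$. This gives the first part of (i). For the second, evaluate at the horizontal flag $x=0$. There $f$ is divisible if $i>0$, and is a unit if $i=0$.

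In (ii), the first coordinate of the element maximizing $ir+j$ is nondecreasing. It is bounded above, by $0$ or by the Swan conductor along $x=0$, and it determines the second coordinate. In (iii), regularity is (i) at the side point. With a monomial uniformizer, the form is therefore $\phi(z)\,dz/z$ for a Laurent polynomial $\phi$, and the extreme terms of $\phi$ give the two conductors.

For (iv), subtract an element of $T_P$ so that $\alpha$ pairs trivially with $x$ and $t$. Then $\alpha$ vanishes at the vertical flags at $P$. If $x=0$ is horizontal, reciprocity shows that its residue there is zero. By purity $\alpha\in\Br(A)=0$.
\end{proof}

Call $\alpha$ \emph{linear} at $P$ if its conductor is the same at all edge flags. By (ii) this can be achieved by subdividing the edge. Every germ is linear at thin nodes, so by (iv) a germ is determined by its image in $\Br(E_\xi)$.

Now let $P$ be free and $\alpha\in\Br(A[1/t])$. If $\alpha$ is tame along $t=0$, the lemma and reciprocity give $\alpha=(\theta,t)$ with $\theta$ constant, and we say that $\alpha$ has \emph{order} $0$ at $P$. Otherwise its order at $P$ is $\ord_P\omega\ge0$.

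\begin{lemma}\label{disc}
Let $P$ be free.
\begin{enumerate}
\item A finite subgroup of $\Br(A_P[1/p])$ is not full at any flag above $P$.
\item If $\alpha\in\Br(A_P[1/p])$ has order at most $1$, then no flag above $P$ is hot for $\alpha$.
\item For any $\alpha\in\Br(A_P[1/p])$, only finitely many infinitely near free points have positive order.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{successors} of $P$ the free points of the exceptional curve $w_1$ and the side points of the $w_r$ with $0<r<1$. Every vertical flag above $P$ is an edge flag of $P$ or of an iterated successor. At the edge flags of $P$ we have $\langle\alpha,t\rangle=0$, and the value of $t$ is primitive. This proves (i).

Let $\alpha$ have order $o$. The nonzero conductors along the edge have first coordinate in $[-1-o,-1]$. By Lemma \ref{edge}, every successor has order at most $o$, and only finitely many have positive order. On $w_r$ with $r<1$ the order is at most $o/w_r(t)\le o/2$. On $w_1$ the Swan conductor is smaller than along $t=0$, unless both vanish. Induction on the order and then on the Swan conductor gives (iii).

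For (ii) it now suffices to consider an edge flag $\xi$ over a vertex $w_r$ at which $\alpha$ is tame. Suppose $r>0$ and $\alpha$ is basic at both edge flags over $w_r$. Then $\chi$ is unramified on the projective line, hence constant, so it is split at $\xi$ only if it is zero. In the remaining cases, either $r=0$ or $w_r(\xx^\nu)=0$ for a conductor $\nu$ with first coordinate $-1$ or $-2$. So $w_r(t)\le2$ is prime to $p$. A $p$-primary character that kills $t$ and the units of $w_r$ is then zero.
\end{proof}

Let $B\subset\Br(F)$ be a finite group. A model is \emph{adapted} to $B$ if the special fiber and the horizontal ramification of $B$ lie in a strict normal crossings divisor, and every element of $B$ is linear at the crossings of this divisor and has order $0$ at all other closed points. By the two lemmas, every model is dominated by an adapted one, and blowing up closed points preserves this property. A linear class is either in $T_P$ or wild at all interior vertices, and it has order $0$ at side points. Hence it has no hot flag over a valuation above $P$.

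\subsection{Symbols}
Let $P$ be a node. Write $\preceq$ for the componentwise order on $\Q^2$, and $\prec$ when equality is excluded. Let $A'$ be the normalization of $A$ in $F_P(\mu_p)$, and put $\lambda=\zeta_p-1$.

For $\nu\prec\tau$, the element $\lambda^p\xx^{-\nu}$ lies in the maximal ideal of $A'$. A character $\chi\in\HH^1(A[1/p],\Z/p)$ has \emph{type} $\nu$ and \emph{direction} $\nu^*=\nu$ if it becomes the Kummer character of $1+\lambda^pu'\xx^{-\nu}$ with $u'\in A'^*$. For $u\in A^*$, let $[u\xx^{-\nu}]$ be the corestriction of the Kummer character of $1+\lambda^pu\xx^{-\nu}$. It has type $\nu$, with $\bar u'=[F_P(\mu_p):F_P]\,\bar u$, because $\zeta_p\mapsto\zeta_p^j$ multiplies $\lambda^p$ by $j$ to first order. If $\mu_p\subset A$, we say that the Kummer character of a unit of $A[1/p]$ of value $\nu^*\not\equiv0$ has type $\tau$ and direction $\nu^*$.

\begin{lemma}\label{symbol}
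Let $\chi$ have type $\nu$, and let $\xi$ be an edge flag at which $\nu>0$. Let $b,g\in E_\xi^*$ with $v_\xi(g)>0$.
\begin{enumerate}
\item The conductor of $(\chi,b)$ is at most $\nu$, with equality if and only if $\det(\nu^*,v_\xi(b))\not\equiv0$.
\item If $v_\xi(g)<\nu$, the conductor of $(\chi,1+g)$ is at most $\nu-v_\xi(g)$, with equality if and only if $\det(\nu^*,v_\xi(g))\not\equiv0$.
\item If $v_\xi(g)>\nu$, then $(\chi,1+g)=0$. If $v_\xi(g)=\nu$, then $(\chi,1+g)=(\theta,\xx^{\nu^*})$, and every constant $\theta$ killed by $p$ occurs for a suitable $g$ or for $g=0$.
\end{enumerate}
In the cases of equality, every leading term of a class of order $p$ with that conductor is obtained by varying the coefficient of $\chi$ in (i), or of $g$ in (ii). For type $\tau$, varying the coefficient means taking a multiple of $\chi$.
\end{lemma}

\begin{proof}
The degree of $E_\xi(\mu_p)$ is prime to $p$, so restriction preserves conductors and is injective on leading terms. We may thus compute with symbols modulo $p$. If $v_\xi(f)\ge\tau$, then
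$$\inv_\xi\{1+f,b,b'\}=\pm\tfrac1p\Tr(\overline{f/\lambda^p})\det(v_\xi(b),v_\xi(b')).$$
The Steinberg relation for $1+g(1+f)$ and for $1+g$ gives
\begin{equation}\label{steinberg}
\{1+f,1+g\}=\Bigl\{1+\frac{fg}{1+g},\,-g(1+f)\Bigr\}.
\end{equation}
Hence for $f=\lambda^pu'\xx^{-\nu}$ and $v_\xi(g)\ge\nu$,
$$\inv_\xi\{1+f,b,1+g\}=\pm\tfrac1p\Tr\bigl(\bar u'\cdot\overline{g\xx^{-\nu}}\bigr)\det(\nu,v_\xi(b)).$$
This proves (i) and (iii) for $\nu\ne\tau$, and (ii) follows by applying (i) to the right side of \eqref{steinberg}. For type $\tau$, use the first formula in (i) and (iii), and exchange the two entries in (ii).
\end{proof}

\begin{lemma}\label{absorb}
Let $P$ be a node, and let $\alpha\in\Br(A[1/p])[p]$ be linear with conductor $\nu\ne0$. Let $b_0$ be a monomial of value $e\not\equiv0$, with $\det(\nu,e)\not\equiv0$ if $\nu\ne\tau$. Then $\alpha=(\chi,b)$, where $\chi$ has type $\nu$, $\det(\nu^*,e)\not\equiv0$, and $b\in b_0A^*$.
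\end{lemma}

\begin{proof}
We have $0\prec\nu\preceq\tau$, and we may assume that the second coordinate of $\nu$ is positive. Start with $b=b_0$, and with $\chi$ of type $\nu$ such that $(\chi,b)$ and $\alpha$ have the same leading term at the flag $t=0$. Put $\delta=\alpha-(\chi,b)$.

Suppose $\delta$ is wild along $t=0$, with conductor $\nu'$ at that flag. By Lemma \ref{edge}(i), the first coordinate of $\nu'$ is at most the Swan conductor of $\delta$ along $x=0$. So $\nu'\prec\nu$, and $\nu'\not\equiv0$. If $\det(\nu',e)\not\equiv0$, add some $[u\xx^{-\nu'}]$ to $\chi$. Otherwise $\det(\nu^*,\nu-\nu')\not\equiv0$, and we multiply $b$ by some $1+u\xx^{\nu-\nu'}$. By Lemma \ref{symbol}, $u$ can be chosen to cancel the leading term of $\delta$. The correction has conductor at most $\max(\nu',0)$ at both end flags, so the Swan conductor of $\delta$ along $x=0$ does not increase.

If infinitely many corrections occur with the same second coordinate, then the first coordinate tends to $-\infty$. The Kummer element defining $\chi$ and the element $b$ then converge $x$-adically. By Lemma \ref{symbol}, the limit $\delta$ has conductor at most every $\nu'$ that occurred, so its Swan conductor along $t=0$ has dropped. After finitely many such rounds $\delta$ is tame along $t=0$.

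The same process along $x=0$ keeps it so, and ends with $\delta\in T_P[p]$ by Lemma \ref{edge}. Write $\delta=(\theta_1,b)+(\theta_2,\xx^{\nu^*})$. Absorb the first term into $\chi$, and the second into $b$ by Lemma \ref{symbol}(iii).
\end{proof}

\subsection{The index}

\begin{proposition}\label{index}
Let $\alpha\in\Br(F)$ be $p$-primary. If no multiple of $\alpha$ has a hot flag over a valuation outside $S$, then $\ind\alpha=\lcm(\per\alpha,\ \ind(\res\alpha))$.
\end{proposition}

\begin{proof}
By the local-global principle it suffices to show that index equals period at every completion outside $S$. Over $F_y=K(y)((x))$ this follows from \eqref{witt} and local class field theory.

Let $w\notin S$ be divisorial, and first let $\alpha=h+(\chi,t)$ be tame. As $\kappa_w$ is global, \eqref{witt} gives
$$\ind\alpha=|\chi|\cdot\max_P\bigl|\,|\chi_P|\,h_P\bigr|.$$
If $|\chi_P|h_P\ne0$, then $|\chi_P|\alpha$ is nonzero at $(w,P)$ and kills the units of $w$. That flag is not hot, so $|\chi|=|\chi_P|$. Hence $\ind\alpha=\per\alpha$.

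In general let $p^a\alpha$ be the first tame multiple. It is split by an unramified extension $L$ whose degree is its period. The class $\alpha_L$ has order $p^a$, and keeps that order over $L^{\rm nr}$. By Kato \cite[\S4, Lemma 5]{K79}, over a complete discretely valued field whose residue field $\kappa$ has $[\kappa:\kappa^p]=p$, a wild class of order $p$ has index $p$. Split $p^{a-1}\alpha_L$ by an extension $L'$ of degree $p$. By corestriction, $\alpha_{L'}$ has order $p^{a-1}$ over both $L'$ and $L'^{\rm nr}$. By induction $\ind\alpha_L=p^a$, so $\ind\alpha=\per\alpha$.

Finally consider a nondivisorial valuation extending that of $K$. Its extensions to finite extensions of $F$ are of the same kind, and Brauer classes over the completion come from the henselization. By induction on the period, we may therefore assume $p\alpha=0$. Follow the center of the valuation under successive blowups of an adapted model. If some center $P$ is a node, then $\alpha$ has index dividing $p$ over $F_P$, by Lemma \ref{absorb} or because $\alpha\in T_P$. Otherwise, since the rank is one, the centers eventually leave the horizontal ramification. They are then free points of order $0$. The Swan conductor drops at each step until $\alpha=(\theta,t)$, which has index dividing $p$.
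\end{proof}

\section{Modifying Brauer classes}

\subsection{Roots of unity and divisibility}
By semistable reduction there is a finite set of divisorial valuations whose preimage in the Berkovich curve over $\mathbb C_p$ has as its complement a disjoint union of open discs and annuli. Fix a model $\mathcal X_0$ whose components include these valuations and those of $S$, with the components in $S$ pairwise disjoint. From now on all models dominate $\mathcal X_0$. The tube of a closed point then contains no loop after any algebraic extension of $K$, since it is a Galois quotient of a subset of those discs and annuli.

A class is \emph{neutral} at a flag $\xi$ if it pairs trivially with $\mu(E_\xi)$. Tame classes, and elements of divisible subgroups, are neutral. Let $\D\subset\Br(F)\{p\}$ be the group of classes neutral at all flags. Let $\D_w\subset\Br(F_w)\{p\}$ be the group of classes neutral at all flags over $w$.

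\begin{lemma}\label{local}
If $\alpha\in\Br(F_P)$ is neutral at the flags $(\mathfrak p,P)$, then it is neutral at every flag above $P$. This holds in particular if $P$ is free and $\alpha\in\Br(A_P[1/p])$.
\end{lemma}

\begin{proof}
Let $\xi$ be above $P$ and $\zeta\in\mu(E_\xi)$. Extend $\xi$ to $F(\zeta)$, with center $P'$ on the normalization. By the projection formula, $\alpha\cup\zeta$ has invariant zero at every height one prime at $P'$. On a resolution containing the given flag, the fiber over $P'$ is a tree. By reciprocity the invariants at its nodes form a cycle on that tree, and the other invariants vanish. So all the invariants vanish.

For the last assertion, let $\zeta$ lie in the field of the vertical flag at $P$. Then $F_P(\zeta)/F_P$ is split along $t=0$ and unramified elsewhere, hence trivial by purity. So $\zeta\in A_P$, and reciprocity applies.
\end{proof}

Let $P$ be a node, and let $z\in A_P[1/p]^*$ have primitive value $e=(i,j)$ with $ij<0$. Then $z=1$ defines a closed point $y\in X$. The field $K(y)$ has residue field $k_P$, and $\xx^\nu$ has valuation $\pm\det(\nu,e)$ in it.

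\begin{lemma}\label{special}
Let $P$ be a thin node at $\xi$.
\begin{enumerate}
\item Let $V\subset E_\xi^*/E_\xi^{*p}$ have dimension $d\le2$, and be generated by a root of unity and at most one further element algebraic over $F$. Then $V$ injects into $K(y)^*/K(y)^{*p}$ if $e$ avoids $d$ given lines modulo $p$.
\item The group $\mu(E_\xi)$ equals $\mu(A_P)$, and so does the corresponding group at the opposite flag. If $e$ avoids one given line modulo $p$, then $\mu(K(y))=\mu(A_P)$ after multiplying $z$ by a suitable Teichm\"uller unit.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose reduced representatives of the nontrivial elements of $V$. At a thin node their values, or those of the corresponding elements $g$, are given by monomials, and the inequalities $0<v_\xi(g)<\tau$ hold for $\prec$. These values span at most $d$ lines modulo $p$. If $e$ avoids them, the representatives remain reduced in $K(y)$. They are also reduced at the opposite flag. This proves (i), and proves (ii) when $\mu_p\subset E_\xi$.

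Otherwise $-p$ is not a $(p-1)$-th power in $E_\xi$, and therefore not at the opposite flag either. Write $-p=u\varpi^az^b$ with $u\in A_P^*$, where the values of $\varpi$ and $z$ are a basis. If $-p$ were a $(p-1)$-th power at the point $z=c$ for every Teichm\"uller unit $c$, then $p-1$ would divide $a$ and $b$, and $u$ would be a $(p-1)$-th power. This is a contradiction.
\end{proof}

\begin{proposition}\label{divisible}
The group $\D$ is divisible.
\end{proposition}

\begin{proof}
It suffices to show that each $\gamma\in\D$ lies in a divisible subgroup. The group $\HH^1(X,\mu_{p^\infty})$ is Artinian. So there is a finite nonempty set $D$ of closed points, containing the ramification of $\gamma$, such that a class in this group that vanishes on $D$ vanishes at all closed points.

By \cite[Theorem 3.5]{SvH}, evaluation identifies $\Br(X-D)$ with the group of continuous characters of finite order of the relative Picard group $\Pic(X,D)$. The latter is the product of some $\Z^a\times\Z_p^b$ and a finite group. We must therefore show that $\gamma(Z)=0$ whenever $Z$ is a divisor on $X-D$ with $p^nZ=\operatorname{div}f$ and $f=1$ on $D$. We claim that
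\begin{equation}\label{root}
f\in\mu(F_x)\,F_x^{*p^n}\quad\text{for every point $x$ of the special fiber of $\mathcal X_0$.}
\end{equation}

Put $F_\infty=F(\mu_{p^\infty})$ and $L=F_\infty(f^{1/p^n})$. By the choice of $D$, the cyclic extension $L/F_\infty$ splits completely over every closed point of $X$. Suppose that $\sigma\in\Gal(L/F_\infty)$, of order $p$, fixes a point of the Berkovich curve of $L$. A point not of type 2 has at most two branches, so $\sigma$ would then fix a segment. Hence $\sigma$ fixes an extension of a divisorial valuation.

The inertia group of that extension contains a group $I\cong\Z_p$ that acts faithfully on $\mu_{p^\infty}$. Let $F'$ be the fixed field of the open subgroup $\langle\sigma\rangle\times I$. The $(\Z/p)^2$-subextension of $L/F'$ is $F'(\zeta^{1/p},f'^{1/p})$, where $\zeta$ generates $\mu(F')$. Its separable residue extension is cyclic, so by Chebotarev's theorem it remains a field at some vertical flag. By Lemma \ref{special}(i) it remains a field at some closed point. The decomposition group there is all of $\langle\sigma\rangle\times I$, which is a contradiction.

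So $\Gal(L/F_\infty)$ acts freely, and the map of Berkovich curves is a topological covering. It is trivial over tubes, because they contain no loops. Tubes of closed points of normal models are connected, so $f^{1/p^n}\in F_x(\mu_{p^\infty})$ for all $x$. For odd $p$, every open subgroup $G\subset\Z_p^*$ has $\HH^1(G,\mu_{p^\infty})=0$. This gives \eqref{root}.

Write $f=\zeta_xg_x^{p^n}$, and let $P(y)$ be the specialization of $y$. At $y\in D$ the value of $g_{P(y)}$ is a root of unity. At a vertical flag $(w,P)$, the quotient $g_P/g_w$ is a root of unity. Since $\gamma$ is neutral, reciprocity gives
$$\pm\gamma(Z)=\sum_y\langle\gamma,g_{P(y)}\rangle_y=-\sum_{(w,P)}\langle\gamma,g_P\rangle_{(w,P)}=-\sum_{(w,P)}\langle\gamma,g_w\rangle_{(w,P)}=0.\qedhere$$
\end{proof}

\subsection{Changing a class along a thin edge}

\begin{proposition}\label{transition}
Let $B$ be a finite group of germs at a vertical flag $\xi$. Let $\alpha_1,\alpha_2$ be germs such that $p\alpha_1=p\alpha_2\in B$ and $\alpha_1-\alpha_2$ is neutral at $\xi$. For each $i$, assume that $\alpha_i+B$ contains no basic element or that $B+\Z\alpha_i$ is not full at $\xi$. Then at every thin node $P$ there is a class $\eta\in\Br(F_P)$, equal to $\alpha_1$ at $\xi$ and to $\alpha_2$ at the opposite flag, such that:
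\begin{enumerate}
\item $\eta-\alpha_1$ is killed by $p$ and is neutral above $P$;
\item no element of $\eta+B$ has a hot flag over a valuation above $P$;
\item above $P$, the group $B+\Z\eta$ is full only where $B$ is;
\item if neither $\alpha_i+B$ contains a basic element, then all elements of $\eta+B$ are wild at all interior vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Reduction to steps.} Let $\xi$ be over $w$. Put $\ell(\alpha)=-1$ if $\alpha+B$ contains a basic element, and otherwise let $\ell(\alpha)$ be the least Swan conductor at $w$ in $\alpha+B$. Call a pair of germs $(\alpha,\alpha')$ a \emph{step} if:
\begin{itemize}
\item $\alpha'-\alpha$ is killed by $p$, neutral at $\xi$ and not basic, with Swan conductor $m$;
\item $\ell(\alpha')\ge m$ and $\ell(\alpha)\ge m-1$;
\item if $\ell(\alpha)=-1$, then $B+\Z\alpha$ is not full.
\end{itemize}
Let $M$ be the integer part of $pw(p)/(p-1)$. It bounds the Swan conductor of a class killed by $p$. For each $0\le m\le M$, the germs $([x^{-i}t^{-m}],t)$ with $p\nmid i$ give infinitely many conductors with second coordinate $m$. Any two of them have a nontrivial neutral combination. So we can choose neutral germs $\gamma_{i,m}$ of order $p$ and Swan conductor $m$, for $i=1,2$, whose conductors differ from each other and from those of all elements of $B+\Z\alpha_1+\Z\alpha_2$. Then $\ell(\alpha_i+\gamma_{i,m})\ge m$. Consecutive terms of
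$$\alpha_1,\ \alpha_1+\gamma_{1,0},\ \dots,\ \alpha_1+\gamma_{1,M},\ \alpha_2+\gamma_{2,M},\ \dots,\ \alpha_2+\gamma_{2,0},\ \alpha_2$$
form steps, in one order or the other.

Take $P$ so thin that the group generated by all these germs and $B$ consists of linear classes, whose conductors are totally ordered by $\preceq$. For a step $(\alpha,\alpha')$ and an interior segment $I$ of the edge, we construct below a class that equals $\alpha$ on a prescribed side of $I$ and $\alpha'$ on the other, and has the required properties along $I$. Placing the steps on successive disjoint segments and adding the increments then gives $\eta$.

\emph{Construction for one step.} Let $\nu$ be the conductor of $\alpha'-\alpha$; its second coordinate is $m$. Choose $n$ modulo $p$ so that $e=(n,-1)$ satisfies the following conditions.
\begin{itemize}
\item[(a)] It avoids the line of Lemma \ref{special}(ii).
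\item[(b)] If $\nu\ne\tau$, then $\det(\nu,e)\not\equiv0$.
\item[(c)] If $\ell(\alpha)=-1$, then no nonzero basic element of $B+\Z\alpha$, viewed as a character of $\Z^2$, kills a vector congruent to $\nu-e$.
\end{itemize}
Condition (a) excludes at most one $n$. So does (b), and it is automatic if $m=0$. Condition (c) arises only if $m=0$. The basic elements then form a cyclic group, so (c) need only be tested on an element of order $p$. As $\nu-e=(\nu_1-n,1)$, it excludes at most one $n$. At most two residues are excluded in all, and $p\ge3$.

By Lemma \ref{absorb}, $\alpha'-\alpha=(\chi,z)$ with $\chi$ of type $\nu$ and $z$ of value $e\equiv(n,-1)$. We may multiply $z$ by $p$-th powers. So we may assume that $e$ is primitive, that $w_0(z)=0$ for a vertex $w_0$ inside $I$, that $z$ is small on the prescribed side, and that $|w'(z)|>w'(\xx^\nu)$ for the vertices $w'$ outside the interior of $I$. We may also assume that the point $y$ given by $z=1$ has $\mu(K(y))=\mu(A_P)$. Put
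$$\eta=\alpha+(\chi,1-z)=\alpha'+(\chi,1-z^{-1}).$$
By \eqref{steinberg}, this equals $\alpha$ on one side of $I$ and $\alpha'$ on the other. The class $(\chi,1-z)$ is neutral at the two end flags, by Lemma \ref{special}(ii) and reciprocity. Its only horizontal ramification is at $y$, and reciprocity shows that it is neutral there too. Lemma \ref{local} now gives (i).

\emph{Vertices other than $w_0$.} Fix $\beta\in B$. Where $z$ is small, $\eta+\beta$ is the sum of the linear class $\alpha+\beta$ and a class of conductor $\max(\nu-e,0)$. Where $z$ is large, it is the sum of $\alpha'+\beta$ and a class of conductor $\max(\nu+e,0)$. Let $\nu'$ be the conductor of the linear summand. The leading form of each summand is a monomial. So the leading form of the sum has zeros at side points only if the two Swan conductors agree.

In that case $\nu'\prec\nu$. The second coordinate of $\nu'$ is therefore $m$ or $m-1$ on the side of $\alpha$, and $m$ on the side of $\alpha'$. The second coordinate of $\nu\mp e$ is congruent to $m+1$ and $m-1$ respectively. Since $p>2$, we get $\nu'\not\equiv\nu\mp e$. The leading form is thus a binomial whose exponents differ by an integer prime to $p$, and its zeros are simple. Lemma \ref{disc} applies at all side points.

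If $\nu'\ne0$, then $\eta+\beta$ is wild at all these vertices. If $\nu'=0$, we are on the side of $\alpha$, and $\eta+\beta$ is wild up to the vertex $w_1$ with $w_1(\xx^{\nu-e})=0$. Beyond $w_1$ it equals $\alpha+\beta\in T_P$. At the edge flag over $w_1$ pointing to $w_0$ it is not basic, so that flag is not hot. At the other edge flag it equals $\alpha+\beta$. By (c), this is either zero or nontrivial on the unit $\xx^{\nu-e}$, so that flag is not hot either.

\emph{The vertex $w_0$.} By Lemma \ref{symbol}, the leading form of $(\chi,1-z)$, normalized by $\xx^\nu$, has order $0$ at $z=0$ and order $-1$ at $z=\infty$. By Lemma \ref{edge}(i), its only other pole is at most a simple one at $z=1$. It is therefore $c\,dz/(z-1)$ with $c\ne0$. Hence $\eta+\beta$ is wild at $w_0$. Its leading form is a monomial if $\nu\prec\nu'$, and otherwise is $c'\,dz/z+c\,dz/(z-1)$. It has at most one zero at the side points, counted with multiplicity.

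It remains to consider the point $Q$ given by $z=1$, and its edge toward $y$. The conductor of $\eta+\beta$ at $Q$ has first coordinate $0$ or $-1$. By Lemma \ref{edge}, all side points of this edge have order at most $1$. The set $\Sigma$ of $(\chi,1-z)$ at $Q$ contains $(0,w_0(\xx^\nu))$. So does that of $\eta+\beta$, because $\alpha+\beta$ pairs trivially with $A_Q^*$. Thus $\eta+\beta$ is wild at every vertex of this edge.

This proves (ii) and (iv). Above the side points without horizontal ramification, nothing is full, by Lemma \ref{disc}. At each remaining flag, either $\eta+B$ contains no basic element, or $\eta$ equals $\alpha$ and $B+\Z\alpha$ is not full. This proves (iii).
\end{proof}

Suppose that classes are given over the fields $F_U$ and $F_P$ of a model, and that their germs at the flags $(w,P)$, $P\in\mathcal P$, either agree or satisfy the hypotheses of Proposition \ref{transition}. We may then create disjoint thin nodes at the flags where they disagree, insert the classes $\eta$ there, and patch. We refer to this as \emph{gluing}.

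\begin{corollary}\label{onto}
For every finite set $S'$ of divisorial valuations, the map $\D\to\bigoplus_{w\in S'}\D_w$ is onto and has divisible kernel.
\end{corollary}

\begin{proof}
Given classes in the groups $\D_w[p]$, extend them to suitable fields $F_U$, put zero on the other patches, and glue with $B=0$. The result lies in $\D[p]$ by Lemma \ref{local}. So the map is onto on $p$-torsion. Both assertions now follow from Proposition \ref{divisible}.
\end{proof}

\section{Splitting the restriction map}

\subsection{Classes of order prime to $p$}
Here $p$ is arbitrary, and a prime denotes the prime-to-$p$ part.

\begin{theorem}\label{tame}
There is an index-preserving splitting $\Br(F_S)'\to\Br(F)'$.
\end{theorem}

\begin{proof}
Let $\xi=(v,P)$ be a flag over $S$ on $\mathcal X_0$. Let $x,t$ be regular parameters at $P$, with $t$ defining $v$, and put $q=|k_P|$. Every class in $\Br(E_\xi)'$ is uniquely of the form
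$$(\theta_1,x)+(\theta_2,t)+c\,(x,t)_{q-1},$$
with $\theta_1,\theta_2$ constant and $c\in\Z/(q-1)$. If $P$ is free, put $x'=x$ and $t'=t$. If $P$ is a node, choose $x',t'\in F_P^*$ such that $x'/x$ and $t'/t$ are principal units at $v$, while $x'$ and $t'$ are principal units at the other component. Substituting $x',t'$ for $x,t$ defines a splitting $s_P:\Br(E_\xi)'\to\Br(F_P)'$, whose values vanish at the other component.

Replacing $x'$ or $t'$ by $-x't'$ does not change the symbol, and $(\theta,-1)=0$. By Euclid's algorithm we can thus arrange that one $\theta_i$ is zero. So $s_P(\alpha)$ is a cyclic class whose index divides the order of $\alpha$.

Given $\hat\alpha\in\Br(F_S)'$, extend its components to fields $F_U$. At $P\in U$ the extension has no horizontal ramification. By reciprocity and purity it is $(\theta,t)$, and so equals $s_P(\hat\alpha)$. Patching gives a class $s(\hat\alpha)$ that restricts to $\hat\alpha$ on $S$, to $s_P(\hat\alpha)$ at the closed points of the components in $S$, and to zero at all other points of the special fiber. By the local-global principle this class is unique, hence additive in $\hat\alpha$, and has the same index as $\hat\alpha$.
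\end{proof}

\subsection{A first splitting on the $p$-primary part}
Until Section \ref{two}, $p$ is odd and classes are $p$-primary. Put $\mathcal B=\Br(F_S)\{p\}$, and let $N$ be the kernel of $\D\to\mathcal B$. By Corollary \ref{onto}, $N$ is divisible.

\begin{proposition}\label{first}
There are a thin node $P_\xi$ at each flag $\xi$ over $S$, and a splitting $s:\mathcal B\to\Br(F)$, with the following property.
\begin{equation}\label{R}
\text{If $\hat\alpha$ is neutral at $\xi$, then $s(\hat\alpha)$ is neutral above $P_\xi$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta$ generate $\mu(E_\xi)$, and let $q$ be its order. If $q>1$, apply Lemma \ref{symbol} to a reduced representative of $\zeta$. This gives a thin node $P_\xi$ and a symbol $(a,b)_p$ over $F_{P_\xi}$ that pairs nontrivially with $\zeta$. By weak approximation we may assume that $a$ is a $q$-th power at the opposite flag. Then $\delta_\xi=(a,b)_q$ is killed by $q$, pairs faithfully with $\mu(E_\xi)$, and vanishes at the opposite flag. If $q=1$, put $\delta_\xi=0$ and let $P_\xi$ be any thin node.

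Let $\mathcal G$ be the group of classes $\alpha\in\Br(F)\{p\}$ such that, for each $\xi$, some $\alpha-n_\xi\delta_\xi$ is neutral above $P_\xi$, and $\alpha$ is neutral at all flags that are above no $P_\xi$. If such an $\alpha$ is neutral at $\xi$, then $n_\xi\delta_\xi=0$. So the kernel of $\mathcal G\to\mathcal B$ is the divisible group $N$, and any splitting with values in $\mathcal G$ satisfies \eqref{R}. It remains to show that this map is onto.

Extend the components of $\hat\alpha\in\mathcal B$ to fields $F_U$. They are neutral above the points of $U$, by Lemma \ref{local}. At each of the finitely many remaining flags $\xi$ over $S$, choose $n_\xi$ so that $\hat\alpha-n_\xi\delta_\xi$ is neutral at $\xi$. By Lemmas \ref{special}(ii) and \ref{local}, this germ is neutral above a thinner node. Let $w_\xi$ be the exceptional curve of the blowup of that node.

By Corollary \ref{onto} there is $d\in\D$ equal to $\hat\alpha-n_\xi\delta_\xi$ over each $F_{w_\xi}$. Now patch the following classes: $\hat\alpha$ on the sets $U$ and on the nodes between $S$ and the $w_\xi$; the class $n_\xi\delta_\xi+d$ on the other patches above $P_\xi$; and $d$ everywhere else. The result lies in $\mathcal G$ and restricts to $\hat\alpha$.
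\end{proof}

Adding a homomorphism $\mathcal B\to N$ to $s$ preserves \eqref{R}. We will remove the hot flags in this way.

\subsection{Frames}
A group that is full at a flag over $S$ stays full for some distance along the edge. We confine this to short segments. A \emph{frame} at a flag $\xi$ over $v\in S$ is a segment $[v,w]$ of the edge of $P=P_\xi$, with $w$ an interior vertex. Its flags are the edge flags that point into the segment.

Choose monomials $z,\varpi$ whose values are a basis, with $w(z)=0$ and $w(\varpi)=1$, and with $z=0$ the direction of $v$. Let $\theta$ generate $\HH^1(k_P,\Z_p)$. Let $\psi\in\HH^1(k_P(z),\Z_p)$ be the Artin--Schreier--Witt character of the Teichm\"uller vector $[z]$. It is split at $z=0$ and totally ramified at $z=\infty$. Define a homomorphism $\iota:T_P\to\Br(F_w)$ by
$$\iota\bigl((c_1\theta,z)+(c_2\theta,\varpi)\bigr)=(c_1\theta,z)+(c_2(\theta+\psi),\varpi),\qquad c_i\in\Q_p/\Z_p.$$
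The class $\iota(\rho)$ is tame and equals $\rho$ at $z=0$. If $c_2\ne0$, its character is nontrivial at $z=0$ and ramified at $z=\infty$. At side points it pairs trivially with $\varpi$. So $\iota(\rho)$ has no hot flag, and a finite subgroup of $\iota(T_P)$ can be full only at $z=0$.

A class is \emph{standard} on the frame if, for some $\rho\in T_P$, it equals $\rho$ at $\xi$ and at all vertices strictly between $v$ and $w$, and equals $\iota(\rho)$ at $w$. It is \emph{wild on the frame} if it is wild at all vertices in $(v,w]$. A class that is basic at $\xi$ is not wild on the frame.

A finite group $B\subset\Br(F)$ is \emph{admissible} if none of its elements has a hot flag over a valuation outside $S$, and there are finitely many frames, at distinct flags, such that:
\begin{itemize}
\item on each frame, every element of $B$ is standard or wild;
\item $B$ is full only at flags of these frames.
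\end{itemize}

We may add a frame at any flag $\xi$ over $S$ that has none. Indeed, the basic elements of $B$ at $\xi$ have cyclic image, generated by some $(c\theta,\xx^\nu)$ with $\nu$ primitive. Choose $w$ so close to $v$ that all elements of $B$ are linear on a longer segment. We can do this with the value of $z$ congruent to $\pm\nu$ modulo the order of $c$. Then $\iota$ fixes the basic elements, and the other elements are wild on the frame.

\begin{lemma}\label{supply}
Let $B\subset\Br(F)$ be a finite group and $\alpha\in\Br(F)$.
\begin{enumerate}
\item For each divisorial $w$ there is $\gamma\in\D_w[p]$ such that all elements of $\alpha+\gamma+B$ are wild at $w$.
\item Let $P$ be a node of a model adapted to $B+\Z\alpha$. After a subdivision of its edge, each node $P'$ carries a class $\gamma\in\Br(A_{P'}[1/p])[p]$, neutral above $P'$, such that all elements of $\alpha+\gamma+B$ are linear and not basic.
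\end{enumerate}
\end{lemma}

\begin{proof}
In (i), let $P$ be a node on $w$. Choose parameters $x,t\in F$ at $P$, and $u=x^it^j$ with $i,j>0$ and $(i,j)$ not proportional to $\tau$. Let $p^r>|B|$, and choose distinct nonzero $y_1,\dots,y_r\in\Z_p$ such that each $y_k/u$ lies in the maximal ideal of $A_P$. Let $\phi\in\HH^1(\Q_p,\Z_p)$ define the cyclotomic $\Z_p$-extension. For $c\in(\Q_p/\Z_p)^r$ put
$$\gamma_c=\sum_k(c_k\phi,\,u-y_k)\in\Br(A_P[1/p]).$$
Every edge flag $\xi$ restricts to a monomial flag of $\Q_p(u)$, with local degree $d_\xi\le[F:\Q_p(u)]$. For $g\in1+u\Z_p[u]$, reciprocity on the projective line gives
$$\langle\gamma_c,g\rangle_\xi=\pm d_\xi\sum_kc_k\,\phi(g(y_k)).$$
The vectors $(\phi(g(y_k)))_k$ fill an open subgroup of $\Z_p^r$, and $g$ is a principal unit at every vertex. So there is an $n$ such that $\gamma_c$ is wild at every vertex unless $p^nc=0$.

In (ii), subdivide until all $\gamma_c$ with $p^{n+1}c=0$ are linear. Let $T$ be the group of tame classes at $w$ in (i), and $T_{P'}$ in (ii). The group $W=\{c:\gamma_c\in T\}$ is killed by $p^n$, so $p^{-1}W/W$ has order $p^r$. Since $T$ is divisible, we obtain $p^r$ classes in $\{\gamma_c\}+T$ that are killed by $p$ and distinct modulo $T$. They lie in a divisible group, so they are neutral. At most $|B|$ of them make $\alpha+\gamma+B$ meet $T$.
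\end{proof}

\subsection{Preserving the index}

\begin{proposition}\label{extend}
Let $s$ be a splitting that satisfies \eqref{R}, and let $\hat B\subset\mathcal B$ be a finite group such that $B=s(\hat B)$ is admissible. Let $\hat\alpha\notin\hat B$ with $p\hat\alpha\in\hat B$, and put $\alpha=s(\hat\alpha)$. Then $B+\Z(\alpha+\gamma)$ is admissible for some $\gamma\in N[p]$.
\end{proposition}

\begin{proof}
Put $B'=B+\Z\alpha$. By Lemma \ref{disc}, $B'$ is full at only finitely many flags over $S$. Add frames so that each of these flags has one. Say that a frame at $\xi$ is of the \emph{first kind} if $\alpha+B$ contains an element basic at $\xi$, and of the \emph{second kind} otherwise. Take a model adapted to $B'$ in which every frame is a chain of components and nodes. Subdivide the frames of the second kind as in Lemma \ref{supply}(ii). We choose neutral classes $\gamma_w$ and $\gamma_P$, killed by $p$, as follows.

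\begin{itemize}
\item[(a)] For $v\in S$, put $\gamma_v=0$.

\item[(b)] On a frame $[v,w]$ of the first kind, let $\alpha_0\in\alpha+B$ equal $\rho\in T_{P_\xi}$ at $\xi$. Use $\rho-\alpha_0$ at the nodes and the intermediate components of the frame, and use $\iota(\rho)-\alpha_0$ at $w$. These classes agree at the flags of the frame, and they vanish at $\xi$. They are neutral by \eqref{R}. They are killed by $p$, because $p\alpha_0\in B$ is basic at $\xi$ and hence standard. With these choices, every element of the new group is standard or wild on the frame.

\item[(c)] At the nodes of a frame of the second kind, use Lemma \ref{supply}(ii).

\item[(d)] At all remaining components, use Lemma \ref{supply}(i).

\item[(e)] At a remaining crossing $P$, the group $B$ is not full on the edge. If $B'$ is not full there either, put $\gamma_P=0$. Otherwise $B'$ contains $T_P[p]$ over $F_P$ and $B$ does not. So some $\rho\in T_P[p]$ lies in $\alpha+B$, and we put $\gamma_P=-\rho$. Then $\alpha+\gamma_P\in B$ over $F_P$, and the new group is not full.
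\end{itemize}

Extend each $\gamma_w$ to a field $F_U$. Take $U$ so small that it avoids the crossings, and that all elements of $\alpha+\gamma_w+B$ have no horizontal ramification and have order $0$ at the points of $U$. Put $\gamma_P=0$ at the other points outside the sets $U$.

We check the hypotheses of Proposition \ref{transition} for $\alpha+\gamma_w$ and $\alpha+\gamma_P$ at a flag $(w,P)$. At a flag of a frame of the first kind the two germs agree. At a flag of a frame of the second kind neither coset contains a basic element. At any other flag, $B+\Z(\alpha+\gamma_P)$ is not full, by (e) or Lemma \ref{disc}. At such a flag $\alpha+\gamma_w+B$ consists of wild classes in case (d), while $B+\Z(\alpha+\gamma_w)$ is not full in cases (a) and (b).

Gluing gives a class $\alpha+\gamma$. We have $p\gamma=0$ by the local-global principle, and $\gamma\in N$ by (a) and Lemma \ref{local}. Every element of $B+\Z(\alpha+\gamma)$ outside $B$ is a prime-to-$p$ multiple of an element of $\alpha+\gamma+B$, so it suffices to examine this coset.

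At a component outside $S$, its elements are wild or standard, and so have no hot flags. At a closed point, away from the inserted thin nodes, they are linear or of order $0$. At the thin nodes, Proposition \ref{transition}(ii) applies. So there are no hot flags outside $S$. By the choices above, Lemma \ref{disc}(i) and Proposition \ref{transition}(iii), the new group is full only on the frames. Finally, by (c), (d) and Proposition \ref{transition}(iv), the coset is wild on each frame of the second kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The group $\mathcal B$ is countable, so it is the union of a chain $0=\hat B_0\subset\hat B_1\subset\cdots$ with successive quotients of order $p$. Let $s_0$ be given by Proposition \ref{first}. Suppose that $s_n$ satisfies \eqref{R} and that $s_n(\hat B_n)$ is admissible. Let $\hat\alpha$ generate $\hat B_{n+1}/\hat B_n$, and let $\gamma$ be given by Proposition \ref{extend}. Since $N$ is divisible, $\hat\alpha\mapsto\gamma$ extends to a homomorphism $\mathcal B/\hat B_n\to N$. Add it to $s_n$ to obtain $s_{n+1}$.

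The maps $s_n$ stabilize on each element. Their limit is a splitting $s$, and no element of its image has a hot flag outside $S$. A splitting preserves periods, so by Proposition \ref{index} it preserves the index. Combine it with Theorem \ref{tame}, using the primary decomposition.
\end{proof}

\subsection{The case $p=2$}\label{two}
Let $L$ be a field of characteristic zero, and let $\rho:(\Z/2)^3\to\Br(L)$ be a homomorphism whose values are quaternion classes. Write $n_Q$ for the norm form of $Q$. The sum of the forms $n_{\rho(g)}$ lies in $I^3L$. Following \cite{QT}, let
$$f_3(\rho)=e_3\Bigl(\sum_gn_{\rho(g)}\Bigr)\in\HH^3(L,\Z/2)$$
be its Arason invariant. We have $e_3(2n_Q)=(-1)\cup[Q]$, and the elements of $(\Z/2)^2$ have sum zero. Hence $f_3(\rho)=0$ if $\rho$ is not injective.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The first assertion is Theorem \ref{tame}. For the second, let $v\in S$ have uniformizer $t$. Choose two free points $P,P'$ on its component, and let $h\in\Br(\kappa_v)$ have invariant $1/2$ at these two points and $0$ elsewhere. Let $f\in\kappa_v$ have simple zeros at $P$ and $P'$. The Artin--Schreier characters of the $f^{-j}$, for odd $j>0$, span an infinite group $W$. Each nonzero $\chi\in W$ is ramified at both points and therefore splits $h$. So $h=(\chi,a_\chi)$ over $F_v$, for a unit $a_\chi$. Every element of
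$$\langle h\rangle\oplus\{(\chi,t):\chi\in W\}\subset\Br(F_v)[2]$$
is thus a quaternion class.

Suppose that $s$ is an index-preserving splitting on this group. Fix $\chi_1\ne0$ in $W$, and let $D$ be the finite set of closed points of $X$ at which $s(h)$ or $s(\chi_1,t)$ ramifies. The groups $\Br(F_y)[2]$ are finite. So there is $\chi_2\in W-\langle\chi_1\rangle$ such that $s(\chi_2,t)$ vanishes over $F_y$ for all $y\in D$. Let $\rho$ be the homomorphism defined by $s(h)$, $s(\chi_1,t)$ and $s(\chi_2,t)$.

At no closed point $y$ is $\rho$ injective over $F_y$. For $y\in D$ the third generator vanishes, and for $y\notin D$ the first two lie in $\Br(K(y))[2]=\Z/2$. So $f_3(\rho)$ vanishes at all horizontal flags. Reciprocity at $P$ gives $\inv_{(v,P)}f_3(\rho)=0$.

On the other hand, over $F_v$ we have $n_{(\chi,ta_\chi)}-n_{(\chi,t)}=\langle t\rangle n_h$ for $\chi\ne0$. Summing over the three nonzero $\chi\in\langle\chi_1,\chi_2\rangle$ gives
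$$\sum_gn_{\rho(g)}=\langle1,t,t,t\rangle\,n_h+2\sum_\chi n_{(\chi,t)}.$$
The last term has Arason invariant zero. Hence $f_3(\rho)=h\cup(t)$ over $F_v$, and its invariant at $(v,P)$ is $1/2$. This is a contradiction.
\end{proof}

\section{Indecomposable and noncrossed product division algebras}

Recall that a division algebra is \emph{indecomposable} if it is not a tensor product of two nontrivial central subalgebras, and is a \emph{noncrossed product} if it has no Galois maximal subfield.

\begin{corollary}\label{descend}
Let $v$ be divisorial, and let $\hat\Delta$ be a central division algebra over $F_v$, of odd degree if $p=2$. Then $\hat\Delta\cong\Delta\otimes_FF_v$ for a central division algebra $\Delta$ over $F$ of the same period. If $\hat\Delta$ is indecomposable, or is a noncrossed product, then so is $\Delta$.
\end{corollary}

\begin{proof}
Let $\Delta$ be the division algebra in the class $s([\hat\Delta])$. It has the same degree and period as $\hat\Delta$. A tensor decomposition or a Galois maximal subfield of $\Delta$ would give one of $\hat\Delta$ by extension of scalars.
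\end{proof}

For $q\ne p$ the next result goes back to \cite{BMT} and \cite{BT}. The algebras over $F_v$ are those of \cite[\S4]{BMT}; the new point is that they descend when $q=p$.

\begin{corollary}\label{indec}
Let $q$ be a prime, with $q$ odd if $p=2$, and let $1\le e\le i\le2e-1$. Then $F$ has an indecomposable division algebra of period $q^e$ and index $q^i$.
\end{corollary}

\begin{proof}
Let $v$ be divisorial, with uniformizer $t$. Let $h\in\Br(\kappa_v)$ have invariants $\pm q^{-e}$ at two places and $0$ elsewhere. By the Grunwald--Wang theorem there is a character $\chi$ of $\kappa_v$ of order $q^e$ whose local order at both places is $q^{2e-i}$. Put $\hat\alpha=h+(\chi,t)$. It has period $q^e$, and \eqref{witt} gives $\ind\hat\alpha=q^i$ and $\ind(q\hat\alpha)=q^{i-1}$. Multiplication by $q$ lowers the index of each nontrivial tensor factor, so a decomposition would force $\ind(q\hat\alpha)\le q^{i-2}$. This is Saltman's criterion \cite[Lemma 3.2]{Sa79}. Hence the division algebra of $\hat\alpha$ is indecomposable, and Corollary \ref{descend} applies.
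\end{proof}

\end{document}
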